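\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\d{\,\mathrm{d}}
\def\p{\partial}
\def\Ls{\mathcal{L}^*}
\def\ess{\mathrm{ess}}
\def\oc{\omega_{\mathrm{c}}}
\def\bt{\mathbf{t}}
\def\bz{\mathbf{z}}
\def\Lie{\mathfrak{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Spectral gap for the growth-fragmentation equation\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

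\begin{abstract}
We study the growth-fragmentation equation for cells described by the amounts of $d$ constituents, which follow a differential equation and are shared between the daughters at division. For analytic growth fields and proportional sharing, equal mitosis included, we prove that there is a spectral gap in weighted total variation for every confining division rate if and only if the growth field has no proper invariant linear subspace. For a given division rate and equal or unequal mitosis we obtain a necessary and sufficient condition for a gap. For an arbitrary finite fragment distribution we prove that, on an open and dense set of $C^1$ growth fields and continuous division rates, every nonnegative solution converges exponentially fast, after rescaling, to one of finitely many absolutely continuous profiles. No irreducibility is assumed, and the Perron eigenelements are obtained as part of the result.
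\end{abstract}

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

A growing cell contains many constituents, which are produced by a network of reactions and passed on to its daughters. If $x\in\Omega:=[0,+\infty)^d$ lists the amounts of $d$ constituents, the density $n(t,x)$ of cells in state $x$ solves the growth-fragmentation equation
\begin{equation}\label{eq:gf}
\frac{\p}{\p t}n(t,x)+\operatorname{div}\big(g(x)n(t,x)\big)+B(x)n(t,x)
=\int_{(0,1)^d}B\Big(\frac xz\Big)\,n\Big(t,\frac xz\Big)\,\frac{p(\mathrm{d}z)}{z_1\cdots z_d},
\end{equation}
with initial datum $n_0$ and no influx through the boundary of $\Omega$. Products and quotients of vectors are taken componentwise. Between divisions a cell follows the \emph{growth field} $g$. It divides at rate $B(x)$, and the \emph{fragment distribution} $p(\mathrm{d}z)$ is the mean number of its daughters in state $zx$. The main example is \emph{equal mitosis}, $p=2\delta_{(1/2,\dots,1/2)}$, for which the right-hand side is
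\[
2^{d+1}B(2x)\,n(t,2x).
\]

Population balances with a vector of physiological variables go back to Fredrickson, Ramkrishna and Tsuchiya \cite{FRT67} and to Bell and Anderson \cite{BA67}. The basic question about them is whether the population reaches \emph{balanced growth}: does $n(t,x)$ behave for large times like a multiple of $e^{\lambda t}N(x)$, and is this regime approached exponentially fast?

For $d=1$ there is a rich theory. Diekmann, Heijmans and Thieme \cite{DHT84} treated equal mitosis on a bounded interval and found the obstruction $g(2x)\equiv2g(x)$, under which solutions oscillate forever (see also \cite{BDG19}). On the half-line, the Perron eigenelements were constructed in \cite{DG10}, and convergence was proved by relative entropy \cite{MMP05}, by semigroup splitting \cite{MS16,BG20} and by Feynman--Kac formulas \cite{BW18,B19}. Our starting point is the work of Ca\~nizo, Gabriel and Yolda\c{s} \cite{CGY21}, who obtained a spectral gap in weighted total variation from Harris's theorem, for general rates and for the uniform and mitosis kernels. Villemonais and Watson \cite{VW22} then weakened the assumptions on the rates and the kernel. A recent one-dimensional result in the flat metric is \cite{DFGM26}.

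Much less is known with several variables. The results we are aware of concern particular two-variable models, in which one variable is a clock that is reset at birth: age and size \cite{H86,PR21}, age and molecular content \cite{D07}, size and size increment \cite{GM19,M22}. There are also abstract theorems which apply in any dimension \cite{BCGM22,FGM23,FDG23,V25}. They take a minorisation, regularisation or compactness property of the dynamics as a hypothesis, and so leave open for which coefficients of \eqref{eq:gf} it holds.

Three features separate $d\geq2$ from $d=1$. First, a growing cell no longer passes through every larger state. The renewal structure of \cite{BW18} is lost, and so is the one-dimensional maximum principle with which \cite{CGY21} construct the dual eigenfunction. Second, under equal mitosis the only randomness is in the division times, so that at least $d$ generations are needed to produce a density. Since the equation is not conservative, it is not enough that some lineages produce one: the others may multiply faster. Third, the reactions inside the cell may be multistable or chaotic, and irreducibility cannot be expected in general.

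In this paper we find the algebraic condition on $g$ which governs the spectral gap in any dimension, and we show that exponential convergence to balanced growth is generic. We neither construct a dual eigenfunction beforehand nor use a minorisation. We bound the essential spectrum by the weight of the lineages on which the division times fail to act as $d$ independent parameters, and we then show that these lineages are negligible.

The use of jump times as parameters is already in \cite{DHT84} for $d=1$. For randomly switched vector fields it was combined with bracket conditions by Bakhtin and Hurth \cite{BH12} and by Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ15}, following geometric control theory \cite{SJ72,K74}; see \cite{T22} for absorbed processes. We borrow this idea. Those works need some sequence of switches to have full rank. Here we need full rank for almost every lineage after a bounded number of generations, whatever the division rate and the fractions inherited.

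\medskip

We now describe the setting. We write $|x|=\sum_i|x_i|$ and $\Omega_R=\{x\in\Omega:|x|\leq R\}$. We fix $K>1$ once and for all, set $V(x)=1+|x|^K$, and work in the space $\mathcal M_V$ of signed measures $\nu$ on $\Omega$ such that
\[
\|\nu\|_V=\int_\Omega V(x)\,|\nu|(\mathrm{d}x)<+\infty .
\]
Equation \eqref{eq:gf} reads $\p_tn=\mathcal Ln$, where $\mathcal L$ is dual to
\[
\Ls f=g\cdot\nabla f+B\,(Pf-f),\qquad Pf(x)=\int f(zx)\,p(\mathrm{d}z).
\]
Its solution is $n_t=S_tn_0$, where $S_t$ is the semigroup obtained by iterating Duhamel's formula; it is written out in Section~\ref{sec:lyapunov}. The Malthus exponent is $\lambda=\lim_{t\to\infty}t^{-1}\log\|S_t\|$. An \emph{eigenmeasure} with eigenvalue $\mu$ is a nonzero $N\in\mathcal M_V$ with $S_tN=e^{\mu t}N$ for all $t$.

We say that \eqref{eq:gf} has a \emph{spectral gap} if there are a finite-rank projection $\Pi$ commuting with $S_t$ and constants $C,\rho>0$ such that
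\begin{equation}\label{eq:gap}
e^{-\lambda t}S_t\Pi\ \text{ is a polynomial in $t$},\qquad \|S_t(I-\Pi)\|\leq Ce^{(\lambda-\rho)t}\quad\text{for all }t\geq0 .
\end{equation}
When $\Pi$ has rank one, this is the usual convergence to a single Perron profile.

A closed set $F\subset\Omega$ is called \emph{invariant} if trajectories of $g$ starting in $F$ stay in $F$, and $zx\in F$ whenever $x\in F$, $B(x)>0$ and $z\in\operatorname{supp}p$. Measures carried by $F$ then remain so. We denote by $\lambda(F)$ the growth bound of $S_t$ on these measures, with $\lambda(\emptyset)=-\infty$.

Our assumptions are the following.

\begin{hyp}\label{hyp:p}
The fragment distribution $p$ is a finite nonnegative measure on $(0,1)^d$, and $\int z_i\,p(\mathrm{d}z)=1$ for $i=1,\dots,d$.
\end{hyp}

Each constituent is thus conserved at division. The total mass $p_0$ of $p$ is larger than $1$, and
\[
p_q:=\max_{x\in\Omega,\ |x|=1}\int|zx|^q\,p(\mathrm{d}z)<1\qquad\text{for }q>1 .
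\]
We call $p$ \emph{proportional} if it is carried by $\{z_1=\dots=z_d\}$, and we then regard $z$ as a number. This describes a well-mixed cell, whose daughters have the same composition as their mother. It includes equal mitosis, unequal mitosis and uniform fragmentation.

\begin{hyp}\label{hyp:g}
The field $g$ is of class $C^1$ on a neighbourhood of $\Omega$, and $g_i(x)\geq0$ whenever $x\in\Omega$ and $x_i=0$. The total growth rate $\gamma=g_1+\dots+g_d$ satisfies
\[
0<\gamma(x)\leq C_g(1+|x|)\qquad\text{for all }x\in\Omega\setminus\{0\}.
\]
\end{hyp}

Only the total content has to increase; individual constituents may be consumed. We say that $g$ is \emph{analytic} if it is real analytic on a neighbourhood of $\Omega$. This is the case for mass-action and Michaelis--Menten kinetics.

\begin{hyp}\label{hyp:B}
The division rate $B\colon\Omega\to[0,+\infty)$ is continuous, and
\[
\liminf_{|x|\to+\infty}\frac{|x|B(x)}{\gamma(x)}>\frac K{1-p_K}.
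\]
\end{hyp}

This confinement condition holds for every $K$ when $|x|B/\gamma\to+\infty$, the analogue of the assumption at infinity in \cite{CGY21}. On bounded sets $B$ may vanish anywhere.

\medskip

Our first main result is the following.

\begin{thm}\label{thm:subspace}
Assume Hypotheses \ref{hyp:p} and \ref{hyp:g}, with $p$ proportional and $g$ analytic. The following are equivalent.
\begin{enumerate}
\item[(i)] The only linear subspace $W\subset\R^d$ such that $g(W\cap\Omega)\subset W$ is $\R^d$.
\item[(ii)] Equation \eqref{eq:gf} has a spectral gap for every $B$ satisfying Hypothesis~\ref{hyp:B}.
\end{enumerate}
If they hold, then for every such $B$ and every nonnegative $n_0\in\mathcal M_V\setminus\{0\}$, the distribution $n_t/\langle n_t,1\rangle$ converges in $\mathcal M_V$ to an absolutely continuous eigenmeasure with positive eigenvalue.
\end{thm}

Condition (i) does not involve $p$. It holds as soon as the trajectory of $g$ issued from the origin spans $\R^d$. For an affine field $g(x)=b+Ax$ it is Kalman's condition $\operatorname{span}(b,Ab,\dots,A^{d-1}b)=\R^d$.

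When (i) fails, for instance when $g(0)=0$, the answer depends on $B$. To state it, consider on $\Omega\times\R$ the vector fields
\begin{equation}\label{eq:Gs}
G^s(x,\tau)=\Big(\frac{g(sx)}s,\ 1\Big),\qquad s>0 .
\end{equation}
Let $\Lie$ be the Lie algebra which they generate, and let $\Lie(x)\subset\R^{d+1}$ be the space of values of its elements at $(x,0)$. We define
\[
Z=\{x\in\Omega:\ \Lie(x)\neq\R^{d+1}\}.
\]

\begin{thm}\label{thm:exact}
Assume Hypotheses \ref{hyp:p}--\ref{hyp:B}, with $p$ proportional and $g$ analytic. Then $Z$ is a closed invariant cone, and it is empty if and only if condition (i) of Theorem~\ref{thm:subspace} holds. Equation \eqref{eq:gf} has a spectral gap if
\begin{equation}\label{eq:criterion}
\lambda(Z)<\lambda .
\end{equation}
If $p$ is purely atomic, or if $Z\neq\Omega$, condition \eqref{eq:criterion} is also necessary. In these two cases the essential growth bound of $S_t$ equals $\lambda(Z)$ whenever $Z\neq\emptyset$.
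\end{thm}

For $d=1$ we have $Z=\Omega$ exactly when $g$ is linear, which is the classical obstruction. In that case randomness in $z$ can restore the gap, as it does for the uniform kernel \cite{CGY21}. This is the reason for the restriction in the converse.

The projection in \eqref{eq:gap} is allowed to have rank larger than one, because several subpopulations may sustain themselves and their growth rates may coincide (compare \cite{CV22}). For cooperative concave kinetics this does not happen, and we obtain the conclusion of \cite{CGY21} in every dimension.

\begin{cor}\label{cor:coop}
Under the assumptions of Theorem~\ref{thm:subspace}, suppose that (i) holds, that each $g_i$ is concave on $\Omega$, and that $\p_jg_i\geq0$ on $\Omega$ for $j\neq i$. Let $B$ satisfy Hypothesis~\ref{hyp:B} and be positive on $\Omega\setminus\{0\}$. Then $\lambda>0$, and there are a probability density $N\in\mathcal M_V$, a continuous function $\phi>0$ with $\langle N,\phi\rangle=1$, and $C,\rho>0$ such that
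\[
\big\|e^{-\lambda t}n_t-\langle n_0,\phi\rangle N\big\|_V\leq Ce^{-\rho t}\big\|n_0-\langle n_0,\phi\rangle N\big\|_V
\]
for all $n_0\in\mathcal M_V$ and $t\geq0$.
\end{cor}

Our last theorem needs neither analyticity, nor proportional sharing, nor any structure of the reactions. Let $\mathcal C$ be the set of pairs $(g,B)$ satisfying Hypotheses \ref{hyp:g} and \ref{hyp:B}. We give it the Whitney topology, in which the basic neighbourhoods of $(g,B)$ are the sets
\[
\big\{(\tilde g,\tilde B)\in\mathcal C:\ |\tilde g-g|+|D\tilde g-Dg|+|\tilde B-B|<\varepsilon\ \text{ on }\Omega\big\},
\]
where $\varepsilon$ is a positive continuous function.

\begin{thm}\label{thm:generic}
Let $d\geq1$ and let $p$ satisfy Hypothesis~\ref{hyp:p}. For all $(g,B)$ in an open and dense subset of $\mathcal C$ there are finitely many invariant sets and exponents
\[
\Omega=F_1\supsetneq F_2\supsetneq\dots\supsetneq F_m\supsetneq F_{m+1}=\emptyset,\qquad \lambda=\lambda_1>\lambda_2>\dots>\lambda_m>0,
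\]
probability densities $N_j\in\mathcal M_V$ carried by $F_j$, continuous functions $\phi_j\geq0$ on $F_j$, and constants $C,\rho>0$, such that
\[
S_tN_j=e^{\lambda_jt}N_j,\qquad\Ls\phi_j=\lambda_j\phi_j\ \text{ on }F_j,\qquad\langle N_j,\phi_j\rangle=1,\qquad\{\phi_j=0\}=F_{j+1},
\]
and, for every $n_0\in\mathcal M_V$ carried by $F_j$ and every $t\geq0$,
\begin{equation}\label{eq:conv}
\big\|e^{-\lambda_jt}n_t-\langle n_0,\phi_j\rangle N_j\big\|_V\leq Ce^{-\rho t}\big\|n_0-\langle n_0,\phi_j\rangle N_j\big\|_V .
\end{equation}
In particular, \eqref{eq:gap} holds with $\Pi$ of rank one. Moreover, for every nonnegative $n_0\neq0$ in $\mathcal M_V$ there is $j$ such that $e^{-\lambda_jt}n_t$ converges exponentially fast to a positive multiple of $N_j$.
\end{thm}

Here $g\cdot\nabla\phi_j$ means the derivative of $\phi_j$ along the trajectories of $g$. The theorem applies to equal mitosis with any number of constituents. Randomness in the timing of division alone is thus enough, generically, to reduce arbitrary intracellular dynamics to finitely many stable distributions.

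To our knowledge these are the first spectral gap results for the mitosis equation with a general vector of constituents. Unlike the estimates of \cite{CGY21}, they are not constructive: we do not compute $C$ and $\rho$. They also do not cover variables which are reset to zero at birth, or growth fields which are singular at the boundary.

\medskip

Section~\ref{sec:lyapunov} constructs the semigroup and proves the Lyapunov estimates. Section~\ref{sec:spectral} recalls the spectral theory which we use. In Section~\ref{sec:paths} we estimate the essential spectrum by means of critical paths, and in Section~\ref{sec:rank} we prove that such paths are exceptional. The main results are proved in Section~\ref{sec:proof}, which ends with an example.

\section{The semigroup and the Foster--Lyapunov condition}
\label{sec:lyapunov}

Hypotheses \ref{hyp:p}--\ref{hyp:B} are in force throughout Sections \ref{sec:lyapunov}--\ref{sec:rank}.

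\subsection{Representation by paths}

By Hypothesis~\ref{hyp:g}, the flow $X_t$ of $g$ is defined for all $t\geq0$ and maps $\Omega$ into itself. Fix $x\in\Omega$, $t>0$ and $n\geq0$. To fractions $\bz=(z^1,\dots,z^n)$, with $z^k\in(0,1)^d$, and to instants
\[
\bt\in\Delta_n(t):=\{0<t_1<\dots<t_n<t\},
\]
we associate the \emph{path} $x(\cdot)$ which starts at $x$, follows the flow, and is multiplied by $z^k$ at time $t_k$. Its endpoint and its weight are
\[
\Psi(\bt)=X_{t-t_n}\big(z^nX_{t_n-t_{n-1}}(\cdots z^1X_{t_1}(x)\cdots)\big),
\qquad
w(\bt)=e^{-\int_0^tB(x(s))\d s}\prod_{k=1}^nB(x(t_k-)).
\]
We set
\begin{equation}\label{eq:paths}
M_tf(x)=\sum_{n\geq0}\int\!\!\int_{\Delta_n(t)}f(\Psi(\bt))\,w(\bt)\d\bt\;p^{\otimes n}(\mathrm{d}\bz),
\qquad\langle S_t\nu,f\rangle=\langle\nu,M_tf\rangle .
\end{equation}
Every path satisfies $1+|x(s)|\leq(1+|x|)e^{C_gs}$. Hence the series converges for every locally bounded $f$, and $M_tf(x)$ is continuous in $(t,x)$ if $f$ is continuous.

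Equivalently, let $Y_t$ be the Markov process which follows the flow and jumps at rate $B(y)$ from $y$ to $zy$, with $z$ of law $p/p_0$. Let $J_t$ be its number of jumps. Then
\[
M_tf(x)=\E_x\big[p_0^{J_t}f(Y_t)\big].
\]
On bounded time intervals $Y$ is bounded and $J$ is dominated by a Poisson process. Therefore, if $f$ is continuous and has a continuous derivative along the flow, Dynkin's formula \cite{Da93} shows that
\begin{equation}\label{eq:dynkin}
p_0^{J_t}f(Y_t)-\int_0^tp_0^{J_s}\Ls f(Y_s)\d s\ \text{ is a martingale},\qquad\text{so that}\quad\frac{\mathrm{d}}{\mathrm{d}t}M_tf=M_t\Ls f .
\end{equation}
Started in an invariant set $F$, the process stays in $F$, and all this applies to functions defined on $F$ only.

Conditioning on the first jump gives
\[
M_tf(x)=e^{-\int_0^tB(X_rx)\d r}f(X_tx)+\int_0^te^{-\int_0^sB(X_rx)\d r}\,(B\,PM_{t-s}f)(X_sx)\d s .
\]
We note two consequences, for continuous functions on an invariant set $F$.
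\begin{enumerate}
\item[(A)] If $M_t\phi=e^{\mu t}\phi$ for all $t$, then $\phi$ has a continuous derivative along the flow and $\Ls\phi=\mu\phi$. This is seen by solving the formula for $\phi(X_tx)$.
\item[(B)] If $f\geq0$ and $M_tf$ vanishes on $\{f=0\}$ for all $t$, then $\{f=0\}$ is invariant. Indeed both terms of the formula vanish there. The first gives $f(X_tx)=0$. The second, divided by $t\to0$, gives $B(x)Pf(x)=0$.
\end{enumerate}

\subsection{Upper bounds}

\begin{lem}\label{lem:lyapunov}
There are $k\in(1,K)$ and $R,C_0>0$ such that $B(x)>0$ and $\Ls V(x)<0$ for $|x|\geq R$, $\Ls V\leq C_0$ on $\Omega$, and, with $V_1=1+|x|^k$,
\begin{equation}\label{eq:tail}
M_t1\leq e^{C_0t}V_1,\qquad M_tV\leq V+C_0\int_0^tM_s1\d s\leq V+e^{C_0t}V_1 .
\end{equation}
The constants $k,R,C_0$ and $C_g$ can be chosen the same for all pairs in a neighbourhood of $(g,B)$ in $\mathcal C$.
\end{lem}

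\begin{proof}
The map $q\mapsto p_q$ is continuous. We can therefore choose $k\in(1,K)$ and $\kappa$ such that
\[
\max_{q\in\{k,K\}}\frac q{1-p_q}<\kappa<\liminf_{|x|\to\infty}\frac{|x|B(x)}{\gamma(x)} .
\]
For large $|x|$ we have $|x|B>\kappa\gamma>0$, and this persists in a neighbourhood of $(g,B)$. For such $x$ and $q\in\{k,K\}$,
\[
\Ls(1+|x|^q)\leq q\gamma|x|^{q-1}+B\big(p_0-1-(1-p_q)|x|^q\big)
\leq B|x|^q\Big(\frac q\kappa-(1-p_q)+\frac{p_0-1}{|x|^q}\Big),
\]
which is negative for $|x|\geq R$ if $R$ is large. Hence $\Ls V$ and $\Ls V_1$ are bounded above by some $C_0$. Since $1\leq V_1$, \eqref{eq:dynkin} gives $M_tV_1\leq e^{C_0t}V_1$, and then \eqref{eq:tail}.
\end{proof}

The radius $R$ keeps this meaning in what follows. Let $E$ be the Banach lattice of continuous functions on $\Omega$ such that $f/V\to0$ at infinity, with norm $\sup|f|/V$. Its dual is $\mathcal M_V$. We have $\|M_t\|\leq e^{C_0t}$. If $f$ has compact support, then $|M_tf|\leq\|f\|_\infty e^{C_0t}V_1=o(V)$, and $M_tf\to f$ locally uniformly as $t\to0$. By density, $M_t$ is a strongly continuous positive semigroup on $E$, and $S_t$ is its adjoint. For a nonempty invariant set $F$,
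\[
\lambda(F)=\lim_{t\to\infty}\frac1t\log\sup_{x\in F}\frac{M_tV(x)}{V(x)} ,
\]
and $\lambda(F)\geq0$ because $M_tV\geq M_t1\geq1$.

\subsection{Lower bound on the growth rates}

\begin{lem}\label{lem:lower}
If $g(0)\neq0$, there is $\lambda_*>0$ such that $\lambda(F)\geq\lambda_*$ for every nonempty invariant set $F$. The same $\lambda_*$ works for all pairs in a neighbourhood of $(g,B)$.
\end{lem}

\begin{proof}
Here $\gamma>0$ on all of $\Omega$. Let $h(x)=1+(p_0-1)|x|/(1+|x|)$. Since $Ph\geq p_0\geq h$,
\[
\Ls h\geq(p_0-1)\frac{\gamma}{(1+|x|)^2}>0 .
\]
Choose $\varepsilon>0$ so small that $u=h-\varepsilon V$ and $\Ls u$ are positive on $\Omega_R$. Outside $\Omega_R$ we also have $\Ls u>0$, because $\Ls V<0$. The set $\{u\geq0\}$ is compact, so $\Ls u\geq\lambda_*u$ on $\Omega$ for some $\lambda_*>0$. After decreasing $\lambda_*$, this inequality holds for all nearby pairs, with the same $u$. By \eqref{eq:dynkin}, $M_tu\geq e^{\lambda_*t}u$.

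Let $x$ be a point of $F$ of smallest norm. If $|x|\geq R$, then $B(x)>0$, and $F$ would contain a point $zx$ of smaller norm. So $x\in\Omega_R$ and $u(x)>0$. As $u\leq p_0V$, we get $p_0M_tV(x)\geq e^{\lambda_*t}u(x)$.
\end{proof}

\section{Quasi-compact positive semigroups}
\label{sec:spectral}

Let $\|T\|_\ess$ be the distance from an operator $T$ to the compact operators. The essential growth bound of a semigroup $T_t$ is $\lim t^{-1}\log\|T_t\|_\ess$. It is the same for the adjoint semigroup. It does not increase on passing to a closed invariant subspace, by Nussbaum's formula \cite{Nu70}, or to a quotient, by duality. We use the following classical result; see \cite[Chapters B-IV and C-IV]{Na86}, \cite{We87} and \cite[Section V.3]{EN00}.

\begin{thm}\label{thm:PF}
Let $T_t$ be a strongly continuous positive semigroup on a Banach lattice, with growth bound $\omega$ and essential growth bound $\omega_1$.
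\begin{enumerate}
\item For $\mu>\omega_1$, the spectrum of the generator in $\{\operatorname{Re}\zeta\geq\mu\}$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace, $T_t$ has growth bound less than $\mu$.
\item If $\omega_1<\omega$, then $\omega$ is an eigenvalue of the generator, and it is the only spectral value with real part $\omega$.
\end{enumerate}
\end{thm}

Suppose that $\omega_1<\omega$, and let $r$ be the order of the pole $\omega$. Then
\begin{equation}\label{eq:Q}
Q=\lim_{t\to\infty}t^{1-r}e^{-\omega t}T_t
\end{equation}
exists in operator norm. It is positive and nonzero, and $T_tQ=QT_t=e^{\omega t}Q$. Applying $Q$ and its adjoint to positive elements, we obtain nonzero nonnegative eigenvectors of the semigroup and of its adjoint, with eigenvalue $\omega$. If $r=1$, then $Q$ is the spectral projection. If $r\geq2$, then $Q^2=0$.

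\begin{lem}\label{lem:orthogonal}
If $\omega_1<\omega$ and $\omega$ is not algebraically simple, there are nonzero nonnegative eigenvectors $\phi$ of the semigroup and $N$ of its adjoint, both with eigenvalue $\omega$, such that $\langle N,\phi\rangle=0$.
\end{lem}

\begin{proof}
If $r\geq2$, take $\phi=Qf\neq0$ and $N=Q^*\nu\neq0$ with $f,\nu\geq0$, and use $Q^2=0$. If $r=1$, the range of $Q$ has finite dimension at least $2$. Its nonnegative elements form a closed convex cone which contains no line, and which spans the range because $Qf=Qf^+-Qf^-$. This cone has a nonzero boundary point $\phi$. Let $\ell\neq0$ be a linear form on the range which is nonnegative on the cone and vanishes at $\phi$. Then $N=\ell\circ Q$ has the required properties.
\end{proof}

We write $\omega_\ess$ for the essential growth bound of $M_t$ on $E$, and ``eigenvalue'' refers to its generator unless we say otherwise. By Theorem~\ref{thm:PF}, the spectral gap property \eqref{eq:gap} is equivalent to $\omega_\ess<\lambda$.

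For invariant sets $F'\subset F$, let $E(F)$ be the space of restrictions to $F$ of elements of $E$, and let $E(F,F')$ be the subspace of those which vanish on $F'$. The semigroup $M_t$ acts on both of these Banach lattices, with essential growth bound at most $\omega_\ess$. Their duals consist of measures on $F$ and on $F\setminus F'$ respectively, and the growth bound on $E(F)$ is $\lambda(F)$. In particular, if $\lambda(F)>\omega_\ess$, then $F$ carries a nonnegative eigenmeasure with eigenvalue $\lambda(F)$, so that $\lambda(F)$ is an eigenvalue for the whole equation.

\section{Critical paths and the essential spectrum}
\label{sec:paths}

We call a path \emph{regular} if the differential $D\Psi(\bt)$ of its endpoint with respect to the division instants has rank $d$, and \emph{critical} otherwise. This notion does not involve $B$. The flow maps and the multiplications by $z^k$ have invertible differentials. Hence a path is regular as soon as its restriction to some subinterval of time is regular, and the rank does not depend on the final time $t>t_n$. We define
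\[
\sigma_t(x)=\E_x\big[p_0^{J_t}V(Y_t);\ (Y_s)_{s\leq t}\text{ is critical}\big],
\qquad
\Sigma_t=\max\Big\{1,\ \sup_{x\in\Omega}\frac{\sigma_t(x)}{V(x)}\Big\}.
\]
Both pieces of a critical path cut in two are critical. The Markov property therefore gives $\Sigma_{t+s}\leq\Sigma_t\Sigma_s$. Since also $1\leq\Sigma_t\leq e^{C_0t}$, we may set
\[
\oc=\lim_{t\to\infty}\frac1t\log\Sigma_t=\inf_{t>0}\frac1t\log\Sigma_t\geq0 .
\]

\subsection{Continuity in total variation}

The first lemma rests on the continuity in total variation of images of measures under submersions. This is a known principle (see \cite{DLS98}), and we include the short argument.

\begin{lem}\label{lem:continuity}
Let $(g_j,B_j)\in\mathcal C$, with a common constant $C_g$, be such that $g_j\to g$, $Dg_j\to Dg$ and $B_j\to B$ locally uniformly on $\Omega$. Let $x_j\to x$. Then, for every $t>0$,
\[
\limsup_{j\to\infty}\big\|S^j_t\delta_{x_j}-S_t\delta_x\big\|_V\leq2\sigma_t(x),
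\qquad\limsup_{j\to\infty}\sigma^j_t(x_j)\leq\sigma_t(x),
\]
where the superscript $j$ refers to the pair $(g_j,B_j)$.
\end{lem}

\begin{proof}
All the paths involved stay in one compact set. By dominated convergence in \eqref{eq:paths}, it suffices to treat fixed $n$ and $\bz$. On $\Delta_n(t)$ we have $\Psi_j\to\Psi$ in $C^1$, and $v_j:=w_j\,V\circ\Psi_j\to v:=w\,V\circ\Psi$ uniformly. We must compare in total variation the images of $v_j\d\bt$ under $\Psi_j$ and of $v\d\bt$ under $\Psi$.

Let $O\subset\Delta_n(t)$ be the open set on which $D\Psi$ has rank $d$. A point of $O$ is regular for $\Psi_j$ when $j$ is large, which gives the second assertion. The complement of $O$ contributes at most $\int_{\Delta_n(t)\setminus O}(v_j+v)$ to the distance, and this accounts for the bound $2\sigma_t(x)$.

It remains to show that the contribution of $O$ tends to zero. Taking images is a contraction in total variation. By approximation in $L^1(O)$ and a partition of unity, we may replace both $v_j$ and $v$ by one continuous function $\varrho\geq0$ with compact support in a small ball. On this ball we complete $\Psi$, by $n-d$ of the coordinates $t_k$, into a map $H$ with values in $\R^n$ whose differential is close to a fixed invertible matrix. Then $H$ is a diffeomorphism onto its image, and for large $j$ so is the map $H_j$ built from $\Psi_j$ in the same way. The image densities $\varrho\circ H_j^{-1}\,|\det DH_j^{-1}|$ converge pointwise on the image of $H$, and they all have the same integral. By Scheff\'e's lemma they converge in $L^1$. Projecting on the first $d$ coordinates ends the proof.
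\end{proof}

\begin{prop}\label{prop:ess}
Let $t>0$.
\begin{enumerate}
\item We have $\|M_t\|_\ess\leq3\Sigma_t$. Consequently $\omega_\ess\leq\oc$.
\item For all $(\tilde g,\tilde B)$ in a neighbourhood of $(g,B)$, which depends on $t$,
\[
\|\tilde M_t-M_t\|\leq5\Sigma_t,\qquad\tilde\Sigma_t\leq2\Sigma_t .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:tail} there is $R'$ such that $\tilde M_tV\leq2V$ outside $\Omega_{R'}$, for all pairs in a neighbourhood of $(g,B)$.

1. By Lemma~\ref{lem:continuity} with fixed coefficients, $\Omega_{R'}$ is covered by finitely many open sets $U_i\ni x_i$ such that $\|S_t\delta_x-S_t\delta_{x_i}\|_V\leq3\Sigma_tV(x)$ for $x\in U_i$. Take continuous $\psi_i\geq0$ with compact support in $U_i$, such that $\sum_i\psi_i\leq1$ with equality on $\Omega_{R'}$. For $|f|\leq V$,
\[
\Big|M_tf-\sum_i\psi_i\,M_tf(x_i)\Big|\leq3\Sigma_tV\sum_i\psi_i+\Big(1-\sum_i\psi_i\Big)M_tV\leq3\Sigma_tV .
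\]
So $M_t$ is within distance $3\Sigma_t$ of an operator of finite rank.

2. We need $\|\tilde S_t\delta_x-S_t\delta_x\|_V\leq5\Sigma_tV(x)$ and $\tilde\sigma_t(x)\leq2\Sigma_tV(x)$ for all $x$. Both hold outside $\Omega_{R'}$. If there were no suitable neighbourhood, one of them would fail along a sequence $(g_j,B_j,x_j)$ as in Lemma~\ref{lem:continuity}, with $x_j\to x$ in $\Omega_{R'}$. But that lemma, applied to this sequence and to $(g,B,x_j)$, bounds the upper limits of the two left-hand sides by $4\Sigma_tV(x)$ and $\Sigma_tV(x)$.
\end{proof}

Although $M_t$ need not depend continuously on $g$ in operator norm, Proposition~\ref{prop:ess} is enough to follow the leading eigenvalues.

\begin{lem}\label{lem:stability}
Let $\mu>\oc$, and assume that no eigenvalue has real part $\mu$. Then the same two properties hold for all pairs in a neighbourhood of $(g,B)$. On this neighbourhood, the number of eigenvalues with real part larger than $\mu$, counted with algebraic multiplicity, is constant.
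\end{lem}

\begin{proof}
Let $\Pi$ be the spectral projection associated with these eigenvalues. There are $C,\delta>0$ such that, for all $T>0$,
\[
\|M_T(I-\Pi)\|+\Sigma_T\leq Ce^{(\mu-\delta)T},\qquad\big\|(M_T|_{\operatorname{ran}\Pi})^{-1}\big\|\leq Ce^{-(\mu+\delta)T}.
\]
For large $T$, Neumann series on $\ker\Pi$ and on $\operatorname{ran}\Pi$ then give $\|(\zeta-M_T)^{-1}\|\leq C'e^{-\mu T}$ on the circle $|\zeta|=e^{\mu T}$, with $C'\geq1$ independent of $T$. Fix such a $T$ with $5C'\Sigma_T<e^{\mu T}$, and take the neighbourhood given by Proposition~\ref{prop:ess}.

On it we have $\tilde\Sigma_T<e^{\mu T}$, hence $\tilde\omega_\ess\leq\tilde\omega_{\mathrm c}<\mu$. Moreover, the circle lies in the resolvent set of every operator on the segment from $M_T$ to $\tilde M_T$. The rank of the Riesz projection associated with the exterior of the circle is therefore constant along this segment. By Theorem~\ref{thm:PF}, at each end of the segment this rank is the number in the statement, and no eigenvalue has real part $\mu$.
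\end{proof}

\subsection{Bounds on the essential growth}

\begin{lem}\label{lem:few}
Let $F$ be an invariant set, possibly empty. Assume that there is $n_*$ such that, for all $x\in\Omega_R\setminus F$, $t>0$ and $n\geq n_*$, the path from $x$ is regular for almost every $(\bz,\bt)$, with respect to $p^{\otimes n}\otimes\mathrm{d}\bt$. Then $\oc\leq\max\{0,\lambda(F)\}$.
\end{lem}

\begin{proof}
Let $y\in\Omega_R\setminus F$. Almost surely, a critical path from $y$ has fewer than $n_*$ jumps. The generator of $Y$ sends $V$ to $g\cdot\nabla V+B(PV/p_0-V)\leq\Ls V\leq C_0$. Hence
\[
\sigma_r(y)\leq p_0^{n_*}\,\E_y[V(Y_r)]\leq p_0^{n_*}\big(V(y)+C_0r\big).
\]
For $y\in F$ we simply use $\sigma_r(y)\leq M_rV(y)$. Thus for each $\mu>\max\{0,\lambda(F)\}$ there is $C\geq1$ such that $\sigma_r\leq Ce^{\mu r}V$ on $\Omega_R$ for all $r\geq0$.

Now start from any $x$, and let $\tau$ be the first time at which $Y$ is in $\Omega_R$. If the path on $[0,t]$ is critical and $\tau\leq t$, then its part after time $\tau$ is critical. By the strong Markov property,
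\[
\sigma_t(x)\leq\E_x\big[p_0^{J_t}V(Y_t);\,\tau>t\big]+\E_x\big[p_0^{J_\tau}\sigma_{t-\tau}(Y_\tau);\,\tau\leq t\big]
\leq Ce^{\mu t}\,\E_x\big[p_0^{J_{t\wedge\tau}}V(Y_{t\wedge\tau})\big].
\]
The last expectation is at most $V(x)$ by \eqref{eq:dynkin}, since $\Ls V<0$ outside $\Omega_R$.
\end{proof}

In the other direction, singular mass always contributes to the essential norm.

\begin{lem}\label{lem:singular}
If $A\subset\Omega$ is a Borel set of zero Lebesgue measure, then for all $x$ and $t$
\[
\int_AV\d(S_t\delta_x)\leq2\|M_t\|_\ess V(x).
\]
Consequently, a nonnegative eigenmeasure whose eigenvalue exceeds $\omega_\ess$ is absolutely continuous.
\end{lem}

\begin{proof}
Let $\nu_j$ be the uniform probability on the intersection of $\Omega$ with the ball of centre $x$ and radius $1/j$. For fixed $\bz$ and $\bt$, the endpoint of a path is a local diffeomorphism of its starting point. By \eqref{eq:paths} and Fubini's theorem, $S_t\nu_j(A)=0$. If $T$ is a compact operator on $E$, then $\|T^*(\delta_x-\nu_j)\|_V\to0$, because $\delta_x-\nu_j$ is bounded and tends weakly-$*$ to zero. Hence
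\[
\int_AV\d(S_t\delta_x)\leq\liminf_{j\to\infty}\|S_t(\delta_x-\nu_j)\|_V\leq2V(x)\|M_t-T\| .
\]
If $N\geq0$ and $S_tN=e^{\mu t}N$, integration against $N$ gives $e^{\mu t}\int_AV\d N\leq2\|M_t\|_\ess\|N\|_V$. When $\mu>\omega_\ess$, letting $t\to\infty$ yields $N(A)=0$.
\end{proof}

\section{Rank condition}
\label{sec:rank}

We now check the assumption of Lemma~\ref{lem:few}. We use repeatedly that an analytic function on a convex set with nonempty interior either vanishes identically or vanishes on a null set.

\subsection{Proportional fragment distribution}

In this subsection $g$ is analytic and the fractions $z^k$ are numbers in $(0,1)$. Rescaling the state after each division turns a path into a concatenation of flows of the fields \eqref{eq:Gs}. Let $\Phi^s_u$ be the flow of $G^s$. Put $s_0=1$ and $s_k=z^1\cdots z^k$, and let $u_k=t_{k+1}-t_k$, with $t_0=0$ and $t_{n+1}=t$. Since $\xi\mapsto X_u(s\xi)/s$ is the flow of $g(s\xi)/s$, we have
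\begin{equation}\label{eq:Theta}
\Theta_n(u_0,\dots,u_n):=\Phi^{s_n}_{u_n}\circ\dots\circ\Phi^{s_0}_{u_0}(x,0)=\Big(\frac{\Psi(\bt)}{s_n},\ t\Big).
\end{equation}
The map $\Theta_n$ is analytic on $[0,+\infty)^{n+1}$. The path is regular if and only if $D\Theta_n(u)$ has rank $d+1$, and this rank does not depend on $u_n$.

\begin{lem}\label{lem:Z}
The set $Z$ is a closed invariant cone. Either $Z=\Omega$, or $Z$ has zero Lebesgue measure. Every path starting in $Z$ is critical.
\end{lem}

\begin{proof}
The set $Z$ is the common zero set of the determinants of $(d+1)$-tuples of elements of $\Lie$. So it is closed, and it is either $\Omega$ or a null set. The maps $(x,\tau)\mapsto(ax,\tau)$, $a>0$, permute the fields $G^s$, so $Z$ is a cone.

Let $H\in\Lie$ and $s>0$. The function $u\mapsto D\Phi^s_u(x,0)^{-1}H(\Phi^s_u(x,0))$ is analytic on $[0,+\infty)$. Its derivatives at $u=0$ are the values at $(x,0)$ of iterated brackets of $H$ with $G^s$, so it takes all its values in $\Lie(x)$. The elements of $\Lie$ do not depend on the last coordinate, and we have shown that
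\[
\Lie(\xi)\subset D\Phi^s_u(x,0)\,\Lie(x)\qquad\text{where }(\xi,u)=\Phi^s_u(x,0).
\]
With $s=1$, this proves that trajectories of $g$ cannot leave $Z$. By iteration, it also proves that every $\p_{u_k}\Theta_n$ lies in the image of $\Lie(x)$ under the differential of the composed flow in \eqref{eq:Theta}. For $x\in Z$ the rank of $D\Theta_n$ is therefore at most $d$.
\end{proof}

The next lemma is the main point: the number of generations needed is the same for all sequences of fractions. We use the uniform finiteness theorem of subanalytic geometry \cite[Theorem 3.14]{BM88}, by which the fibres of a coordinate projection of a compact semianalytic set have a bounded number of connected components. The tangency argument is in the manner of Krener \cite{K74}.

\begin{lem}\label{lem:rank}
There is $n_*$, depending only on $g$ and $R$, such that for all $x\in\Omega_R\setminus Z$, $n\geq n_*$, $\bz\in(0,1)^n$ and $t>0$, the path from $x$ is regular for almost every $\bt\in\Delta_n(t)$.
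\end{lem}

\begin{proof}
For $\xi\in\Omega_{R+1}$ and a unit vector $\ell\in\R^{d+1}$, consider the analytic function
\[
f_{\xi,\ell}(s)=\ell\cdot\big(g(s\xi),s\big),\qquad s\geq0 .
\]
By uniform finiteness there is an integer $m$, independent of $\xi$ and $\ell$, such that $f_{\xi,\ell}$ vanishes identically as soon as it has $m$ distinct zeros in $[0,1]$. We take $n_*=dm$.

Let $r_k$ be the maximal rank of $D\Theta_k$. We have $r_0=1$, and $r_k$ is nondecreasing because $\Theta_{k+1}(u,0)=\Theta_k(u)$. We claim that
\begin{equation}\label{eq:stagnation}
r_{k+m}=r_k\quad\Longrightarrow\quad r_k=d+1 .
\end{equation}
By analyticity, the rank $r_k$ is attained at points of $(0,+\infty)^{k+1}$ arbitrarily close to $0$. By the constant rank theorem there is a small open set $U$ of such points whose image $\mathcal N=\Theta_k(U)$ is an embedded submanifold of dimension $r_k$. As $Z$ is closed, we can arrange that $\xi\in\Omega_{R+1}\setminus Z$ for all $(\xi,\tau)\in\mathcal N$.

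Let $u\in U$ and $(\xi,\tau)=\Theta_k(u)$. The range of $D\Theta_{k+m}(u,0,\dots,0)$ contains the tangent space of $\mathcal N$ at $(\xi,\tau)$. It also contains the vectors $G^{s_j}(\xi,\tau)$ for $j=k+1,\dots,k+m$. If $r_{k+m}=r_k$, these vectors must be tangent to $\mathcal N$. For every unit normal $\ell$ to $\mathcal N$ at that point, $f_{\xi,\ell}$ then vanishes at the $m$ distinct points $s_j\in(0,1)$, hence identically. So every field $G^s$, $s>0$, is tangent to $\mathcal N$ at all of its points. The same follows for their brackets. Therefore $r_k\geq\dim\Lie(\xi)=d+1$, which proves \eqref{eq:stagnation}.

It follows that $r_n=d+1$ for $n\geq dm$. The critical values of $u$ then form a null set. Since the rank does not depend on $u_n$, the critical values of $(u_0,\dots,u_{n-1})$ form a null set as well.
\end{proof}

\begin{lem}\label{lem:algebra}
If condition (i) of Theorem~\ref{thm:subspace} holds, then $Z=\emptyset$.
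\end{lem}

\begin{proof}
Let $g^{(m)}$ be the homogeneous term of degree $m$ in the Taylor series of $g$ at the origin. Set $H_1=(g^{(1)},1)$, and $H_m=(g^{(m)},0)$ for $m\neq1$. Let $\mathfrak H$ be the Lie algebra generated by these polynomial fields.

The field $sG^s=(g(sx),s)$ is smooth in $(s,x)$ up to $s=0$, where its $m$-th derivative in $s$ is $m!\,H_m$. For fixed $x$, any iterated bracket of $s_1G^{s_1},\dots,s_kG^{s_k}$, evaluated at $(x,0)$, is thus a smooth function of $(s_1,\dots,s_k)\in[0,+\infty)^k$ with values in $\Lie(x)$. Differentiating at the origin, we find that every element of $\mathfrak H$ takes its value at $(x,0)$ in $\Lie(x)$.

Let $W$ be the space of those $w\in\R^d$ for which the constant field $(w,0)$ belongs to $\mathfrak H$. It contains $g^{(0)}=g(0)$. If $w\in W$ and $m\geq1$, bracketing $H_m$ with $(w,0)$ $m$ times gives the constant field $\pm m!\,(g^{(m)}(w),0)$. Hence $g^{(m)}(W)\subset W$ for all $m$. For $x\in W\cap\Omega$, all derivatives at $0$ of the analytic function $s\mapsto g(sx)$ therefore lie in $W$, and so $g(x)\in W$.

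By (i), $W=\R^d$. Together with $H_1$, whose last component is $1$, the constant fields $(w,0)$ span $\R^{d+1}$ at every point.
\end{proof}

\subsection{General fragment distribution}

We use Whitney's approximation theorem \cite{Wh34}: given $f\in C^1(\R^d)$ and a positive continuous function $\varepsilon$, there is a real analytic $h$ on $\R^d$ with $|h-f|+|Dh-Df|<\varepsilon$.

\begin{lem}\label{lem:transversal}
The pairs $(g,B)$ such that $g(0)\neq0$ and $\oc=0$ are dense in $\mathcal C$.
\end{lem}

\begin{proof}
Let $(g,B)$ lie in an open set $\mathcal U\subset\mathcal C$; we only modify $g$. Adding a small positive smooth function to each component, we may assume that $g_i>0$ on the face $\{x_i=0\}$ and that $\gamma>0$ on $\Omega$. Every field close enough to $g$ in the Whitney sense then has the same properties and gives a pair in $\mathcal U$. So we may assume that $g$ is analytic on $\R^d$.

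Let $n=2d$, and let $\mathcal P$ be the space of polynomial maps $\R^d\to\R^d$ of degree at most $n$. By Whitney's theorem again, there is an analytic function $\eta>0$ on $\R^d$ which decays so fast, together with its gradient, that $g_q=g+\eta q$ is close enough to $g$ for all $q$ in the unit ball of $\mathcal P$.

Fix $\bz=(z^1,\dots,z^n)$. For $y\in\R^d\setminus\{0\}$ put $y^0=y$ and $y^k=z^ky^{k-1}$. Let $\Gamma(y,q,\bz)$ be the $d\times n$ matrix whose $k$-th column is
\[
z^n\cdots z^{k+1}\big(z^kg_q(y^{k-1})-g_q(y^k)\big).
\]
For the field $g_q$, this is $D\Psi$ at the corner $t_1=\dots=t_n=t$ of $\Delta_n(t)$, when $y=X_t(x)$.

The points $y^0,\dots,y^n$ are distinct, so a polynomial of degree $n$ can take arbitrary values at them. The affine map $q\mapsto\Gamma(y,q,\bz)$ is therefore onto, and $(y,q)\mapsto\Gamma$ is a submersion. The $d\times n$ matrices of rank less than $d$ form a finite union of submanifolds of codimension at least $n-d+1=d+1$. Their preimage is a finite union of submanifolds of dimension less than $\dim\mathcal P$, and its projection on $\mathcal P$ is a null set. In other words, for almost every $q$ the matrix $\Gamma(y,q,\bz)$ has rank $d$ for all $y\neq0$.

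The set of pairs $(q,\bz)$ for which this fails is $\sigma$-compact, hence measurable. By Fubini's theorem there is $q$ in the unit ball of $\mathcal P$ for which the property holds for $p^{\otimes n}$-almost every $\bz$. Fix such $q$ and $\bz$, and let $x\in\Omega$ and $t>0$. Since the total growth rate is positive, $X_t(x)\neq0$. So the analytic map $\Psi$ has rank $d$ at a corner of $\Delta_n(t)$, and hence almost everywhere in $\Delta_n(t)$. A path with more than $n$ divisions is regular whenever its initial part with $n$ divisions is. Lemma~\ref{lem:few}, with $F=\emptyset$ and $n_*=2d$, gives $\oc=0$ for $(g_q,B)$.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

\subsection{Analytic growth fields}

\begin{proof}[Proof of Theorems \ref{thm:subspace} and \ref{thm:exact}]
\emph{Step 1: sufficiency of \eqref{eq:criterion}.} Proposition~\ref{prop:ess} and Lemmas \ref{lem:few}, \ref{lem:Z} and \ref{lem:rank} give
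\begin{equation}\label{eq:upper}
\omega_\ess\leq\oc\leq\max\{0,\lambda(Z)\}.
\end{equation}
If $Z\neq\emptyset$, the right-hand side is $\lambda(Z)$, so \eqref{eq:criterion} implies a spectral gap. If $Z=\emptyset$, then $g(0)\neq0$: otherwise every $G^s$ would equal $(0,1)$ at the origin and all brackets would vanish there. Lemma~\ref{lem:lower} then gives $\omega_\ess\leq0<\lambda_*\leq\lambda$, and again there is a gap.

\emph{Step 2: necessity of \eqref{eq:criterion}.} If $Z=\emptyset$ there is nothing to prove. Let $x\in Z$. We claim that $S_t\delta_x$ is carried by a Lebesgue-null set. If $Z\neq\Omega$, the set $Z$ itself will do. If $p$ is purely atomic, then \eqref{eq:paths} involves countably many smooth maps $\Psi$. Each has rank less than $d$ everywhere by Lemma~\ref{lem:Z}, so its image is null by Sard's theorem. In both cases Lemma~\ref{lem:singular} gives $M_tV\leq2\|M_t\|_\ess V$ on $Z$, that is, $\lambda(Z)\leq\omega_\ess$. With \eqref{eq:upper} we get $\omega_\ess=\lambda(Z)$, so a gap implies \eqref{eq:criterion}.

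\emph{Step 3: the equivalences.} By Lemma~\ref{lem:algebra}, (i) implies $Z=\emptyset$. By Step 1, $Z=\emptyset$ implies (ii). It remains to see that (ii) implies (i).

Let $W\neq\R^d$ be a subspace with $g(W\cap\Omega)\subset W$, and let $F=W\cap\Omega$. For $x\in F$ and small $\varepsilon>0$ we have $x+\varepsilon g(x)\in F$, so trajectories of $g$ cannot leave $F$. Being a cone, $F$ is then invariant for every $B$. It is a nonempty null set, so $\omega_\ess\geq\lambda(F)$ by Lemma~\ref{lem:singular}.

Take for $B$ a constant $\beta$. Since $\gamma\leq C_g(1+|x|)$, Hypothesis~\ref{hyp:B} holds when $\beta$ is large. We have $M_t1=e^{(p_0-1)\beta t}$. The inequality $M_tV\geq M_t1$ gives $\lambda(F)\geq(p_0-1)\beta$, and \eqref{eq:tail} gives $\lambda\leq(p_0-1)\beta$. So $\omega_\ess\geq\lambda$, and (ii) fails.

\emph{Step 4: balanced growth.} Assume (i), and let $n_0\geq0$ be nonzero. Let $F$ be the closure of the union of the supports of the measures $n_t$, $t\geq0$. Take $f\in E$, $f\geq0$, vanishing exactly on $F$. Then $\langle n_t,M_sf\rangle=\langle n_{t+s},f\rangle=0$ for all $t$ and $s$. So $M_sf$ vanishes on $F$, and $F$ is invariant by (B).

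We have $\omega_\ess\leq0<\lambda_*\leq\lambda(F)$. Let $Q$ be the operator \eqref{eq:Q} for the semigroup on $E(F)$. Then
\[
t^{1-r}e^{-\lambda(F)t}n_t\longrightarrow Q^*n_0\geq0\qquad\text{in }\mathcal M_V .
\]
This limit is not zero. Indeed, choose $h\geq0$ with $\phi=Qh\neq0$. If $Q^*n_0=0$, then $\langle n_t,\phi\rangle=e^{\lambda(F)t}\langle n_0,\phi\rangle=0$ for all $t$, so the continuous nonnegative function $\phi$ vanishes on $F$, a contradiction. Thus $n_t/\langle n_t,1\rangle$ converges to a nonnegative eigenmeasure with eigenvalue $\lambda(F)>0$. It is absolutely continuous by Lemma~\ref{lem:singular}.
\end{proof}

For the corollary we use Kamke's comparison principle for cooperative systems \cite{Sm95}, and the contraction of Thompson's part metric \cite{Th63} by concave monotone maps.

\begin{proof}[Proof of Corollary \ref{cor:coop}]
Inequalities between vectors are componentwise. The flow preserves the order. The curve $h(t)=\theta X_t(x)+(1-\theta)X_t(0)$ satisfies $h'\leq g(h)$ by concavity, so
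\begin{equation}\label{eq:concave}
X_t(\theta x)\geq\theta X_t(x)+(1-\theta)X_t(0)\qquad\text{for }\theta\in[0,1].
\end{equation}

We first check that all components of $X_t(0)$ are positive for $t>0$. Each of them is analytic and nondecreasing in $t$, so it is either positive for all $t>0$ or identically zero. Let $I$ be the set of indices of the second kind, and let $W=\{x:x_i=0\text{ for }i\in I\}$. For $i\in I$, the function $g_i$ is concave and nonnegative on $W\cap\Omega$, and it vanishes at the relative interior point $X_1(0)$. So it vanishes on $W\cap\Omega$. Condition (i) forces $I=\emptyset$.

Define
\[
\theta(x,y)=\max\{\theta\in[0,1]:\ \theta x\leq y\text{ and }\theta y\leq x\}.
\]
This function is upper semicontinuous, equals $1$ only when $x=y$, and satisfies $\theta(zx,zy)=\theta(x,y)$. By monotonicity and \eqref{eq:concave},
\begin{equation}\label{eq:contract}
\theta(X_tx,X_ty)>\theta(x,y)\qquad\text{for }x\neq y,\ t>0 .
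\end{equation}

We know that $\omega_\ess\leq0<\lambda$. Let $\phi\geq0$ be any nonzero eigenfunction for $\lambda$, and suppose that $F=\{\phi=0\}$ is not empty. By (B) it is invariant, and since $B>0$ away from the origin, $zF\subset F$ for all $z\in\operatorname{supp}p$. Set $D(x)=\sup_{y\in F}\theta(x,y)$. For $\theta>0$ the set $\{y:\theta(x,y)\geq\theta\}$ is compact, so the supremum is attained and $D$ is upper semicontinuous. The function $D$ does not decrease along the flow or at a division. By \eqref{eq:contract}, $D(X_tx)>D(x)$ for $x\notin F$ and $t>0$. Therefore $D(Y_1)>D(x)$ almost surely when $Y_0=x\notin F$, and
\begin{equation}\label{eq:strict}
M_1(D\phi)>D\,M_1\phi=e^\lambda D\phi\qquad\text{on }\Omega\setminus F .
\end{equation}

The semigroup on $E(\Omega,F)$ has growth bound $\lambda$, since this space contains $\phi$. By Section~\ref{sec:spectral} there is a nonzero nonnegative measure $\nu$ on $\Omega\setminus F$ such that $\langle\nu,M_1f\rangle=e^\lambda\langle\nu,f\rangle$ for $f\in E(\Omega,F)$. This identity extends to Borel functions with $|f|\leq\phi$, and for $f=D\phi$ it contradicts \eqref{eq:strict}.

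So every such $\phi$ is positive on $\Omega$. By Lemma~\ref{lem:orthogonal}, $\lambda$ is algebraically simple. The estimate follows from Theorem~\ref{thm:PF}, and $N$ has a density by Lemma~\ref{lem:singular}.
\end{proof}

\subsection{Generic coefficients}

To separate coinciding growth rates we multiply $g$ and $B$ by the same function. This changes the speed at which cells run through their paths, but not the invariant sets.

\begin{proof}[Proof of Theorem \ref{thm:generic}]
It is enough to show that every nonempty open set $\mathcal U_0\subset\mathcal C$ contains a nonempty open set on which the conclusion holds.

\emph{Step 1: choice of the open set.} By Lemma~\ref{lem:transversal}, $\mathcal U_0$ contains a pair with $g(0)\neq0$ and $\oc=0$. Let $\lambda_*$ be given by Lemma~\ref{lem:lower}, and choose $\mu_0\in(0,\lambda_*)$ which is not the real part of an eigenvalue. By Lemmas \ref{lem:lower} and \ref{lem:stability}, there is a nonempty open set $\mathcal U\subset\mathcal U_0$ on which
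\[
\omega_\ess\leq\oc<\mu_0<\lambda_*\leq\lambda(F)\qquad\text{for every nonempty invariant set }F,
\]
no eigenvalue has real part $\mu_0$, and the number of eigenvalues with real part larger than $\mu_0$ is constant. Let $c(g,B)$ be the number of \emph{distinct real parts} of these eigenvalues. It is bounded on $\mathcal U$. Let $\mathcal U_1\subset\mathcal U$ be the set on which it is maximal.

Fix $(g,B)\in\mathcal U_1$, let $a_1<\dots<a_c$ be these real parts, and choose numbers
\[
\mu_0<a_1<\mu_1<a_2<\dots<a_c<\mu_c .
\]
By Lemma~\ref{lem:stability}, for all nearby pairs each strip $\mu_{i-1}<\operatorname{Re}\zeta<\mu_i$ still contains an eigenvalue. By maximality these pairs belong to $\mathcal U_1$, so $\mathcal U_1$ is open. Maximality also shows that
\begin{equation}\label{eq:nosplit}
\text{for all pairs near $(g,B)$, the eigenvalues in each strip have the same real part.}
\end{equation}

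\emph{Step 2: simplicity.} Let $F$ be a nonempty invariant set for $(g,B)\in\mathcal U_1$, and put $a=\lambda(F)$. Then $a=a_i$ for some $i$. We claim that $a$ is algebraically simple for the semigroup on $E(F)$.

If not, Lemma~\ref{lem:orthogonal} gives a nonzero eigenfunction $\phi\geq0$ on $F$ and an eigenmeasure $N\geq0$ on $F$, both with eigenvalue $a$, such that $\langle N,\phi\rangle=0$. The set $F'=\{x\in F:\phi(x)=0\}$ is invariant by (B), and it carries $N$. Let $\chi\geq0$ be a bounded smooth function which vanishes exactly on $F'$, and set
\[
(\tilde g,\tilde B)=(1+\chi)\,(g,B),\qquad\text{so that}\qquad\tilde{\mathcal L}^*=(1+\chi)\Ls .
\]
Taking for $\chi$ a series of bump functions with small coefficients, we can place this pair in any prescribed neighbourhood of $(g,B)$. The sets $F$ and $F'$ are invariant for it.

The two pairs agree on $F'$, and the process started in $F'$ stays there. Hence $\tilde S_tN=S_tN=e^{at}N$, and $a$ is still an eigenvalue.

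On the other hand, (A) gives $\tilde{\mathcal L}^*\phi=a(1+\chi)\phi$ on $F$. By \eqref{eq:dynkin},
\begin{equation}\label{eq:timechange}
\tilde M_t\phi=\phi+a\int_0^t\tilde M_s(\phi+\chi\phi)\d s\qquad\text{on }F,
\end{equation}
and in particular $\tilde M_t\phi\geq e^{at}\phi$. So the growth bound $\tilde a$ of $\tilde M_t$ on $E(F,F')$ satisfies $\tilde a\geq a>\tilde\omega_\ess$. By Section~\ref{sec:spectral} there is a nonzero nonnegative measure $\nu$ on $F\setminus F'$ with $\langle\nu,\tilde M_tf\rangle=e^{\tilde at}\langle\nu,f\rangle$ for $f\in E(F,F')$. Integrating \eqref{eq:timechange} against $\nu$ and differentiating at $t=0$, we find
\[
(\tilde a-a)\langle\nu,\phi\rangle=a\,\langle\nu,\chi\phi\rangle>0,
\]
because $\phi$ and $\chi$ are positive on $F\setminus F'$. Thus $\tilde\lambda(F)\geq\tilde a>a$.

Finally, $\lambda(F)$ and $\oc$ are less than $\mu_i$, so there is $T$ with $\|M_T\|_{E(F)}+5\Sigma_T<e^{\mu_iT}$. For $\chi$ small enough, Proposition~\ref{prop:ess} gives $\|\tilde M_T\|_{E(F)}<e^{\mu_iT}$, hence $\tilde\lambda(F)<\mu_i$. Now $a$ and $\tilde\lambda(F)$ are two distinct real eigenvalues in the same strip. This contradicts \eqref{eq:nosplit} and proves the claim.

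\emph{Step 3: conclusion.} Let $(g,B)\in\mathcal U_1$ and $F_1=\Omega$. Given a nonempty invariant set $F_j$, put $\lambda_j=\lambda(F_j)$. By Step 2 and Section~\ref{sec:spectral}, the spectral projection for $\lambda_j$ on $E(F_j)$ has the form $f\mapsto\langle N_j,f\rangle\phi_j$, where $N_j$ is a probability eigenmeasure, $\phi_j\geq0$ is an eigenfunction and $\langle N_j,\phi_j\rangle=1$. Estimate \eqref{eq:conv} follows from Theorem~\ref{thm:PF} by duality. The measure $N_j$ is absolutely continuous by Lemma~\ref{lem:singular}, and $\Ls\phi_j=\lambda_j\phi_j$ by (A).

The set $F_{j+1}=\{x\in F_j:\phi_j(x)=0\}$ is invariant by (B), and \eqref{eq:conv} shows that $\lambda(F_{j+1})<\lambda_j$. The numbers $\lambda_j$ are distinct eigenvalues larger than $\mu_0$, so after finitely many steps we reach $F_{m+1}=\emptyset$. If $n_0\geq0$ is nonzero and $j$ is the largest index such that $F_j$ carries $n_0$, then $\langle n_0,\phi_j\rangle>0$. This gives the last assertion of the theorem.
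\end{proof}

\paragraph{Example: a chain of reactions.}
Let $d\geq2$. Suppose that a nutrient $x_1$ is imported and converted, in $d-1$ steps, into a product $x_d$ which may stimulate the import:
\[
g_1=c+ax_d-k_1x_1,\qquad g_i=k_{i-1}x_{i-1}-k_ix_i\quad(1<i<d),\qquad g_d=k_{d-1}x_{d-1},
\]
with $c,k_i>0$ and $a\geq0$. This field is affine and cooperative, and $\gamma=c+ax_d$. Write $g(x)=ce_1+Ax$. For $0\leq j<d$, the last nonzero component of $A^je_1$ is the $(j+1)$-th, so these vectors span $\R^d$. They are, up to the factor $c$, the successive derivatives of $X_t(0)$ at $t=0$. As seen in Step 3 of the proof of Theorem~\ref{thm:subspace}, this trajectory stays in any subspace $W$ with $g(W\cap\Omega)\subset W$. Hence condition (i) holds.

Corollary~\ref{cor:coop} therefore applies with equal mitosis and, for instance, $B(x)=|x|^b$ for any $b>0$, in every weight $1+|x|^K$ with $K>1$. The descendants of a single cell have a singular distribution in each of the first $d-1$ generations. Nevertheless, the rescaled population converges exponentially fast in weighted total variation to a multiple of a probability density, and this density does not depend on the initial cell.

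\end{document}
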